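\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FO}{\ensuremath{\mathrm{FO}(+,\times)}}
\newcommand{\FOM}{\ensuremath{\mathrm{FO{+}Maj}(+,\times)}}
\newcommand{\DynFO}{\ensuremath{\mathrm{DynFO}(+,\times)}}
\newcommand{\DynFOM}{\ensuremath{\mathrm{DynFO{+}Maj}(+,\times)}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof for Reachability under Multiple Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta, Mukherjee, Vortmeier and Zeume proved that first-order formulas with arithmetic can maintain the transitive closure of a directed graph on $n$ nodes when each change affects $O(\frac{\log n}{\log\log n})$ nodes. Their program keeps a matrix inverse modulo many primes. It loses primes over time, and recovers them by simulating a parallel algorithm for matrix inversion.

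We give a shorter proof without this simulation. The program keeps inverses for a chain of subgraphs that starts at the empty graph, and updates each member of the chain from its predecessor. The small determinants that occur are defined by one lexicographic minimisation per column. Short proofs of the accompanying results on distances are included.
\end{abstract}

\section{Introduction}

When a few edges of a large graph change, one would like to repair its transitive closure rather than compute it again. Dynamic descriptive complexity \cite{DST95,PI97} asks whether such repairs can be written in first-order logic, given suitable auxiliary relations. For changes of a single edge, Datta, Kulkarni, Mukherjee, Schwentick and Zeume showed that they can \cite{DKMSZ18}. Datta, Mukherjee, Vortmeier and Zeume then obtained the following theorem for changes of growing size.

\begin{theorem}[\cite{DMVZ18}]\label{thm:reach}
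On directed graphs with $n$ nodes, Reachability is in \DynFO{} if every change affects $O(\frac{\log n}{\log\log n})$ nodes.
\end{theorem}

Their proof reads off reachability from the inverse of an integer matrix, and updates this inverse modulo many primes by the Sherman-Morrison-Woodbury identity. It meets two difficulties.

The first is that a prime becomes useless once it divides the determinant, so that the supply of primes can run out. In \cite{DMVZ18} the inverses are therefore recomputed from scratch again and again. This takes two substantial tools: the $\mathrm{NC}^2$ algorithm for $n\times n$ determinants, and a version for multiple changes of the Muddling Lemma \cite{DMSVZ19}, which spreads a parallel computation over many steps and then catches up with the changes made in the meantime. (That version was later corrected in \cite{Vor19}; see \cite[Section~4]{DKMTVZ20}.)

The second is to define determinants of dimension $\frac{\log n}{\log\log n}$ in first-order logic. Modulo a small prime, \cite{DMVZ18} first tests for singularity. It then guesses a column order with non-vanishing diagonal entries and leading minors, guesses these minors, and certifies them by singularity tests on modified submatrices.

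Another proof for multiple changes is due to Datta, Gupta, Jain, Mukherjee, Sharma and Tewari \cite{DGJMST22}. It extends the dynamic rank algorithm of \cite{DKMSZ18}, and uses the determinant theorem of \cite{DMVZ18} as a subroutine.

In this article both difficulties are resolved by short direct arguments.
\begin{itemize}
\item We keep inverses for a chain $G_0\subseteq G_1\subseteq\dots\subseteq G_{n^2}$ of subgraphs that leads from the empty graph to the input graph. The new data for $G_i$ is computed from the old data for $G_{i-1}$, \emph{not} from the old data for $G_i$. Every stored inverse is then at most $n^2$ updates away from a trivial one, so few primes are missing. No static algorithm is simulated and no changes are buffered.
\item To obtain a determinant modulo a small prime, we replace each column by the lexicographically least vector that differs from it by a combination of earlier columns. Unless a column vanishes, the result is triangular up to the order of its columns.
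\end{itemize}
Beyond elementary algebra, the proof uses only Chebyshev's estimate for primes and first-order arithmetic and counting on inputs of polylogarithmic size.

The second theorem of \cite{DMVZ18} is not needed for the first. For completeness we prove it as well, along the original route, but with integers in place of approximations of power series.

\begin{theorem}[\cite{DMVZ18}]\label{thm:dist}
For each fixed $c\in\mathbb N$, Distance, and hence Reachability, is in \DynFOM{} if every change affects $O(\log^c n)$ nodes.
\end{theorem}

\paragraph{Origin of the ideas}
The link between reachability and matrix inverses is classical \cite{Cook85}, and was exploited for dynamic algorithms by Sankowski \cite{San04}. From \cite{DMVZ18} we keep the choice of the matrix, the low-rank update and the discarding of primes. We also keep the passage to small primes, for which a whole vector fits into a tuple of variables. Our chain is a form of staggered restarting, as are global rebuilding \cite{Ove83} and muddling \cite{DMSVZ19}. The point here is that a restart may begin at the empty graph and take polynomially many steps, so that the ordinary update does all the work. The triangular form is the one familiar from the Bruhat decomposition; we use that its columns can be defined independently of each other.

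\paragraph{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:framework} fix the tools and the setting. Section~\ref{sec:reach} contains the whole proof of Theorem~\ref{thm:reach}, and Section~\ref{sec:dist} that of Theorem~\ref{thm:dist}. Section~\ref{sec:concl} gives one more application of the chain.

\section{Preliminaries}\label{sec:prelim}

Graphs are directed and have the node set $\{0,\dots,n-1\}$. The query Reachability returns the pairs $(s,t)$ joined by a path from $s$ to $t$, possibly of length $0$. Distance also returns the least length of such a path. Loops influence neither query, so we let the adjacency matrix $A_G$ of a graph $G$ have a zero diagonal. We write $[M]_{st}$ for an entry of a matrix $M$ and $\adj M$ for its adjugate. The entries of $\adj M$ are minors of $M$ up to sign, and Cramer's rule says $M\cdot\adj M=(\det M)\,I$.

\FO{} is first-order logic with order, addition and multiplication on the domain, and \FOM{} has majority quantifiers in addition. Numbers bounded by a fixed polynomial in $n$ are represented by tuples, so formulas can quantify over them. In particular, primality and modular inverses of such numbers are definable. A longer integer is represented by a relation that holds its sign and its bits. As formulas may have parameters, one formula can carry out polynomially many instances of a computation at once. We use the following standard facts.

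\begin{lemma}\label{lem:arith}\leavevmode
\begin{enumerate}
\item[(a)] \FO{} defines sums and products of polylogarithmically many integers with polylogarithmically many bits, and division with remainder of such integers \emph{\cite[Section~5]{HAB02}}.
\item[(b)] The same holds for \FOM{} with ``polynomially'' in place of ``polylogarithmically'' \emph{\cite{HAB02}}.
\item[(c)] \FO{} defines the cardinality of a set of polylogarithmically many domain elements \emph{\cite{DLM07}}. Hence it also defines the $j$-th smallest element of such a set.
\end{enumerate}
\end{lemma}

By Chebyshev's estimate there are $\Omega(x/\log x)$ primes up to $x$. Logarithms are to base $2$.

\section{The Dynamic Framework}\label{sec:framework}

We work in the setting of \cite{DMVZ18}. The domain is fixed. At the start, the graph and all auxiliary relations are empty, except for the built-in arithmetic. A \emph{change} inserts a set of edges and deletes a set of edges, and it \emph{affects} the endpoints of these edges. A \emph{dynamic program} has one formula for each auxiliary relation, which defines the new value of that relation from the changed graph and the old auxiliary relations. It \emph{maintains} a query if a designated auxiliary relation equals the query result after every non-empty sequence of permitted changes. The classes \DynFO{} and \DynFOM{} consist of the queries that can be maintained with formulas of the respective logic.

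Three conventions shorten the descriptions of programs.
\begin{itemize}
\item A program keeps a copy of the graph. So it sees both the old graph $G$ and the new graph $G'$, and can define the endpoints of the edges in which they differ.
\item A program may start from any auxiliary relations definable in its logic. It recognises the first change by a flag, and in that step uses the defining formulas in place of the stored relations.
\item We assume that $n$ is sufficiently large. For the finitely many other values of $n$, both queries are first-order definable from the graph.
\end{itemize}

\section{Reachability under Multiple Changes}\label{sec:reach}

This section proves Theorem~\ref{thm:reach}. Subsection~\ref{sec:program} presents the dynamic program, assuming that small determinants are definable. Subsection~\ref{sec:det} shows that they are.

\subsection{Matrix Inverses along a Chain of Subgraphs}\label{sec:program}

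With a graph $G$ we associate the integer matrix $M_G = nI-A_G$.

\begin{lemma}\label{lem:matrix}
For every graph $G$:
\begin{enumerate}
\item[(a)] $\det M_G\neq0$, and $[\adj M_G]_{st}\ne0$ if and only if $t$ is reachable from $s$.
\item[(b)] A non-zero minor of $M_G$ has at most $2n$ prime divisors larger than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The row sums of $A_G$ are at most $n-1$, so $\sum_{\ell\ge0}A_G^\ell/n^{\ell+1}$ converges to an inverse of $M_G$. As $[A_G^\ell]_{st}$ counts the walks of length $\ell$ from $s$ to $t$, part (a) follows by Cramer's rule. In each row of $M_G$ the absolute values add up to less than $2n$. So every minor has absolute value at most $(2n)^n\le n^{2n}$, which gives (b).
\end{proof}

Next we recall how an inverse is updated. Let $M$ and $M'$ be $n\times n$ matrices over a commutative ring that agree outside $K\times K$, for a set $K$ of indices, and let $X$ be the inverse of $M$. The rows of $M'-M$ outside $K$ are zero. If the indices in $K$ are written first, then
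\begin{equation}\label{eq:block}
M'X=I+(M'-M)X=\begin{pmatrix}S&T\\0&I\end{pmatrix}
\end{equation}
for a $|K|\times|K|$ matrix $S$ and some matrix $T$. Hence $\det M'=\det S\cdot\det M$. So $M'$ is invertible exactly if $S$ is, and in that case
\begin{equation}\label{eq:update}
(M')^{-1}=X\begin{pmatrix}S^{-1}&-S^{-1}T\\0&I\end{pmatrix}.
\end{equation}
This is the Sherman-Morrison-Woodbury identity in block form. To invert $S$ we use the following lemma, which is proved in Subsection~\ref{sec:det}.

\begin{lemma}\label{lem:det}
Fix $c\in\mathbb N$. The integer determinant of a $k\times k$ matrix with $k\le c\frac{\log n}{\log\log n}$ and entries from $\{0,\dots,n^c\}$ is definable in \FO.
\end{lemma}

\begin{proposition}\label{prop:update}
Let $p\le n^4$ be a prime, and let $M,M'\in\Z_p^{n\times n}$ agree outside $K\times K$, where $|K|\in O(\frac{\log n}{\log\log n})$. Given these data and $X=M^{-1}$, formulas of \FO{} can test whether $M'$ is invertible and, if it is, define its inverse.
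\end{proposition}

\begin{proof}
List $K$ by Lemma~\ref{lem:arith}(c). Each entry of $(M'-M)X$ is a sum of $|K|$ products, so $S$ and $T$ are definable by Lemma~\ref{lem:arith}(a). Read the entries of $S$ as integers below $p$. Lemma~\ref{lem:det} and reduction modulo $p$ yield $\det S$ and $\adj S$ over $\Z_p$, and thus both the test and $S^{-1}$. In the two matrix products of \eqref{eq:update}, an entry in column $t$ is a sum over indices from $K\cup\{t\}$ only, so Lemma~\ref{lem:arith}(a) applies again.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:reach})]
Let $e_1,\dots,e_{n^2}$ be the pairs of nodes in lexicographic order. For a graph $G$, let $G_i$ have the same nodes as $G$ and those edges of $G$ that are among $e_1,\dots,e_i$. Thus $G_0$ has no edges and $G_{n^2}=G$. Let $P$ be the set of primes $p$ with $n<p\le n^4$. By Chebyshev's estimate, $|P|>2n^3+2n$.

When the current graph is $G$, the program stores, for each \emph{level} $i\in\{0,\dots,n^2\}$,
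\begin{enumerate}
\item[(I1)] a set $P_i\subseteq P$ with $|P\setminus P_i|\le 2ni$, and
\item[(I2)] for each $p\in P_i$, the inverse $X_{i,p}$ of $M_{G_i}$ over $\Z_p$.
\end{enumerate}
All numbers involved are polynomially bounded, so two relations of fixed arity hold these data. For the empty graph we take $P_i=P$ and $X_{i,p}=n^{-1}I$ on all levels.

\emph{Update.} Suppose that $G$ is changed to $G'$. Level $0$ stays as it is. For all $i\ge1$ in parallel, the new level $i$ is computed from the old level $i-1$:
\[
\begin{array}{lccccccccc}
\text{old:}&G_0&&G_1&&\cdots&&G_{n^2-1}&&G_{n^2}\\
&&\searrow&&\searrow&&\searrow&&\searrow&\\
\text{new:}&G'_0&&G'_1&&\cdots&&G'_{n^2-1}&&G'_{n^2}
\end{array}
\]
The graphs $G_{i-1}$ and $G'_i$ can differ only in changed edges and in $e_i$. So their matrices agree outside $K\times K$, where $K$ consists of the endpoints of the changed edges and of $e_i$. By Proposition~\ref{prop:update} the program can define
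\[
P'_i=\{p\in P_{i-1}\mid M_{G'_i}\text{ is invertible over }\Z_p\},
\]
and for each $p\in P'_i$ it can define the inverse $X'_{i,p}$ of $M_{G'_i}$ from $X_{i-1,p}$. This establishes (I2). The primes in $P_{i-1}\setminus P'_i$ divide $\det M_{G'_i}$, so there are at most $2n$ of them by Lemma~\ref{lem:matrix}. Hence $|P\setminus P'_i|\le2n(i-1)+2n$, which is (I1).

\emph{Answer.} The program declares $t$ reachable from $s$ in $G'$ if and only if $[X'_{n^2,p}]_{st}\ne0$ for some $p\in P'_{n^2}$. By Cramer's rule, this says that some $p\in P'_{n^2}$ does not divide the integer $[\adj M_{G'}]_{st}$. By (I1) we have $|P'_{n^2}|>2n$. So, by Lemma~\ref{lem:matrix}, such a prime exists exactly if this integer is non-zero, that is, exactly if $t$ is reachable from $s$.
\end{proof}

\subsection{Defining Small Determinants by Least Columns}\label{sec:det}

\begin{proof}[Proof (of Lemma~\ref{lem:det})]
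Call the matrix $S$, and let $Q$ be the set of primes up to $\lfloor\log n\rfloor^3$. We first define $d_q=\det S\bmod q$ for each $q\in Q$. Since $q^k\le n^{3c}$, a formula can quantify over the vectors of $\Z_q^k$: it quantifies a number below $q^k$ and extracts its base-$q$ digits by Lemma~\ref{lem:arith}(a).

Let $s_1,\dots,s_k$ be the columns of $S$ over $\Z_q$, and order $\Z_q$ by $0<1<\dots<q-1$. Let
\[
w_j=\text{the lexicographically least vector in }s_j+\spn(s_1,\dots,s_{j-1}).
\]
This is a first-order definition, as it only quantifies over vectors of coefficients, evaluates linear combinations of at most $k$ columns and compares the results. The matrix $W=(w_1,\dots,w_k)$ equals $SU$ for an upper triangular matrix $U$ with ones on the diagonal, so $\det W=d_q$.

If some $w_j$ is zero, then $d_q=0$. Otherwise let $\pi(j)$ be the position of the first non-zero entry of $w_j$. These positions are distinct. Indeed, if $\pi(i)=\pi(j)$ with $i<j$, then subtracting a suitable multiple of $w_i\in\spn(s_1,\dots,s_{j-1})$ from $w_j$ would clear the first non-zero entry of $w_j$ and keep the zeros before it, contradicting minimality. So $\pi$ is a permutation, and moving each column $w_j$ to position $\pi(j)$ makes $W$ lower triangular. Thus, in $\Z_q$,
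\[
d_q=\sgn(\pi)\prod_{j=1}^k[W]_{\pi(j),j}.
\]
Here $\sgn(\pi)$ is a product with one factor $-1$ for each pair $i<j$ with $\pi(i)>\pi(j)$. So $d_q$ is definable by Lemma~\ref{lem:arith}(a).

It remains to combine the residues. Let $N=\prod_{q\in Q}q$. By Fermat's little theorem and the Chinese remainder theorem,
\begin{equation}\label{eq:crt}
\det S\equiv\sum_{q\in Q}d_q\,(N/q)^{q-1}\pmod N.
\end{equation}
We have $|\det S|\le(kn^c)^k\le 2^{O(\log^2n)}$, whereas $N\ge2^{|Q|}\ge 2^{\Omega(\log^3n/\log\log n)}$. Hence $\det S$ is the integer of least absolute value that satisfies \eqref{eq:crt}. All numbers in \eqref{eq:crt} have polylogarithmically many bits, so it is definable by Lemma~\ref{lem:arith}(a).
\end{proof}

This completes the proof of Theorem~\ref{thm:reach}.

\section{Distances under Multiple Changes}\label{sec:dist}

With majority quantifiers a program can compute with long integers, and neither primes nor the chain are needed. Following Hesse \cite{Hes03} and \cite{DMVZ18}, we count walks of every length. All inverses in this section come from the congruence
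\begin{equation}\label{eq:geom}
(I-zY)^{-1}\equiv\sum_{j<m}z^jY^j\pmod{z^m},
\end{equation}
which holds for every square integer matrix $Y$ and all integers $z,m\ge1$. Its $1\times1$ case inverts every integer that is congruent to $1$ modulo $z$.

The counterpart of Lemma~\ref{lem:det} is as follows. We combine Chistov's formula \cite{Chi85} with the grouping of matrix products that \cite{DMVZ18} adopts from Agrawal and Vinay \cite{AV08}.

\begin{lemma}\label{lem:detmaj}
Fix $c\in\mathbb N$. The determinant of a matrix $S\in\Z^{k\times k}$ with $k\in O(\log^cn)$ and entries of polynomially many bits is definable in \FOM.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt{\log n}\,\rceil$. An entry of a product of $r$ matrices of dimension at most $k$ is a sum of at most $k^r\le n^{O(1)}$ products of integers, so it is definable by Lemma~\ref{lem:arith}(b). As $r^{2c+1}\ge k$, multiplying in groups of $r$ for $2c+1$ rounds defines products of up to $k$ matrices.

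Let $h$ be the sum of the absolute values of the entries of $S$, and let $z=3(1+h)^k$. Let $S_i$ be the upper left $i\times i$ block of $S$, and put $f_i=\det(I+zS_i)$ and $f_0=1$. All $f_i$ are congruent to $1$ modulo $z$. Working modulo $z^{k+1}$, we can define $g_i=[(I+zS_i)^{-1}]_{ii}$ by \eqref{eq:geom}. Cramer's rule gives $g_i\equiv f_{i-1}/f_i$. Hence $f_k\equiv(g_1\cdots g_k)^{-1}$, and this residue is again definable by \eqref{eq:geom}.

Now $f_k$ is the value at $z$ of the polynomial $\det(I+xS)$. This polynomial has degree at most $k$, its coefficient of $x^k$ is $\det S$, and the absolute values of its coefficients add up to at most $(1+h)^k=z/3$. So $f_k$ is the integer of least absolute value in its residue class modulo $z^{k+1}$, and $\det S$ is the integer nearest to $f_k/z^k$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:dist})]
Let $b=2^{n^2}$. The program stores the inverse $X$ of $I-bA_G$ modulo $b^n$, starting with $X=I$. By \eqref{eq:geom} and since $[A_G^\ell]_{st}\le n^n<b$ for $\ell<n$, the base-$b$ digits of $[X]_{st}$ are the numbers of walks from $s$ to $t$ of lengths $0,\dots,n-1$. So the distance is the position of the lowest non-zero digit, and $t$ is unreachable from $s$ if there is none.

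After a change, $X$ is updated by \eqref{eq:block} and \eqref{eq:update} modulo $b^n$, where $K$ is the set of endpoints of the changed edges. The old and the new matrix agree modulo $b$, so $S\equiv I$ and $\det S\equiv1\pmod b$. Lemma~\ref{lem:detmaj} defines $\det S$ and $\adj S$, and \eqref{eq:geom} inverts $\det S$. This yields $S^{-1}$. All other operations are covered by Lemma~\ref{lem:arith}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:reach} needs only one update rule, applied along a chain of subgraphs. For changes of single edges we have $|K|\le4$, so in that case Subsection~\ref{sec:program} alone shows that Reachability is in \DynFO. The price of the chain is a factor of about $n^2$ in the amount of auxiliary data. It also relies on the matrices of all subgraphs being invertible, so we bypass, rather than reprove, the intermediate result of \cite{DMVZ18} on arbitrary invertible integer matrices.

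The chain also shortens the proof of the last result of \cite{DMVZ18}, which is obtained there by tracking degrees and coefficients of rational functions through a sequence of updates.

\begin{corollary}[{\cite[Section~6]{DMVZ18}}]
If every change affects $O(\frac{\log n}{\log\log n})$ nodes, then a program with \FO{} updates maintains relations from which an \FOM{} formula defines Distance.
\end{corollary}

\begin{proof}
For each $a\in\{n,\dots,2n-1\}$, run the program of Subsection~\ref{sec:program} with $aI-A_G$ in place of $M_G$ and with the primes $2n<p\le n^4$. Minors are bounded by $(3n)^n\le n^{2n}$, so the analysis is unchanged. Along with $X_{i,p}$, store $\det(aI-A_{G_i})/a^n$ in $\Z_p$. This value is $1$ for the empty graph, and by \eqref{eq:block} it is multiplied by $\det S$ when it passes to the next level.

Let $f(x)=[\adj(xI-A_G)]_{st}$. In \FOM, the last level yields $f(a)$ modulo more than $2n$ primes, and hence the integer $f(a)$ as in \eqref{eq:crt}. For $x\ge n$ we have
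\[
f(x)=\det(xI-A_G)\sum_{\ell\ge0}[A_G^\ell]_{st}\,x^{-\ell-1}.
\]
So $f$ has degree $n-1-d$ if the distance from $s$ to $t$ is $d$, and $f=0$ if there is no path. By Newton's interpolation formula, the degree of $f$ is the largest $j<n$ with $\sum_{i=0}^j(-1)^i\binom ji f(n+i)\ne0$, and $f=0$ if there is no such $j$. This is definable by Lemma~\ref{lem:arith}(b).
\end{proof}

Our proof does not improve the size of the changes. The bound $\frac{\log n}{\log\log n}$ is essential only for the inequality $q^k\le n^{3c}$ in the proof of Lemma~\ref{lem:det}. A first-order definition of determinants of polylogarithmic dimension would let the same program handle changes of polylogarithmic size, which is the most that is possible \cite{DKMTVZ20}.

\end{document}
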